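# A short proof of partial regularity for tangentially anchored harmonic maps with surface energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Day and Zarnescu proved that minimizers of the $K_{13}$ energy with tangential boundary conditions in a three-dimensional $C^2$ domain are continuous up to the boundary outside an $\mathcal H^1$-null set. We give a short direct proof. It uses one competitor, the normalized harmonic replacement $h/|h|$, and one decay estimate that covers both interior and boundary points. We also give short proofs of the other two results of their paper.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a domain with outer unit normal $\nu$. Set

$$
\mathcal U=\{u\in W^{1,2}(\Omega;\mathbb S^2):\ u\cdot\nu=0\ \text{a.e. on }\partial\Omega\},
\qquad
F[u]=\int_\Omega|\nabla u|^2+\int_{\partial\Omega}W(y,u(y))\,d\mathcal H^2(y).
$$

Boundary values are understood as traces.

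**Theorem 1.** *Let $\Omega$ be of class $C^{1,1}$, and let $W:\partial\Omega\times\mathbb S^2\to\mathbb R$ be a locally bounded Borel function. Let $u$ be a finite-energy minimizer of $F$ in $\mathcal U$. Then there is a closed set $Z\subset\overline\Omega$ with $\mathcal H^1(Z)=0$ such that $u\in C^{0,1/2}_{\rm loc}(\overline\Omega\setminus Z)$.*

The main theorem of Day and Zarnescu [DZ, Theorem 1.3] concerns $C^2$ domains and the energy

$$
\mathbb G[u]=K\int_\Omega|\nabla u|^2-\tilde K_{13}\int_{\partial\Omega}u\cdot(D\nu)u,
\qquad K>0,\ \tilde K_{13}\in\mathbb R .
$$

It asserts that minimizers in $\mathcal U$ are continuous on $\overline\Omega$ outside an $\mathcal H^1$-null set. This follows from Theorem 1 with $W(y,p)=-(\tilde K_{13}/K)\,p\cdot D\nu(y)p$.

### Previous results

Interior partial regularity is due to Schoen and Uhlenbeck [SU]. The standard modern proof uses the monotonicity formula and Luckhaus' extension lemma; see [Li] for a recent account. Hardt and Lin [HL] and Duzaar and Steffen [DS] treated boundary values constrained to a fixed submanifold. Scheven [S] treated constraints that vary along the boundary, by means of a monotonicity formula.

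For $W=0$ and smooth boundaries, finer conclusions are known. Bronsard, Colinet and Stantejsky [BCS] proved that the singular set is finite when $\Omega$ is a ball. Tai and Yu [TY] proved this for smooth bounded domains whose boundary is diffeomorphic to $\mathbb S^2$, and classified the boundary tangent maps. Both works use monotonicity and blow-up analysis. We do not reprove these finer conclusions.

With both the tangential constraint and the surface term, the only proof I know is that of [DZ]. It imports an extension lemma from [HL] and derives a hybrid inequality. It then argues by contradiction on a sequence of varying domains, and identifies the mixed boundary conditions of the blow-up limit. Interior regularity is quoted separately.

### What is new

The contribution is the proof. In dimension three, small normalized energy in a ball gives small Dirichlet energy on a suitable two-sphere. The harmonic extension $h$ from that sphere then has $|h|$ uniformly close to $1$. Hence $h/|h|$ is a competitor with *almost the same energy as $h$*. Minimality forces the map to be close to $h$ in $W^{1,2}$, and energy decay follows at once. The construction commutes with reflections, so it preserves the boundary constraint automatically.

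The proof needs no Luckhaus or Hardt–Lin extension lemma, hybrid inequality, monotonicity formula, compactness argument or Euler–Lagrange equation. It quotes no result on harmonic maps, even in the interior. It also covers $C^{1,1}$ domains and arbitrary bounded surface densities at no extra cost.

Several ingredients have precedents.

- Harmonic replacement goes back to Morrey.
- The principle that averages of a map with small critical energy stay near the target is due to Schoen and Uhlenbeck. For harmonic extensions see Brezis and Nirenberg [BN]. Lemma 2 is a version of this principle, proved by the clearing-out argument of Ginzburg–Landau theory [BBH].
- The rotating frame appears in [DZ], and reflections appear in [DS, BCS, TY].
- Millot, Sire and Yu [MSY] build competitors from reflected weighted harmonic extensions in two dimensions, on the way to a hybrid inequality.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is independent of them and proves the other two results of [DZ].

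### Textbook facts

We write $B_r=B_r(0)\subset\mathbb R^3$. Besides basic properties of Sobolev spaces and harmonic functions, we use the following.

**(H)** Let $h$ be harmonic in $B_r(x)$. If $|h|\le1$, then $|\nabla(q\cdot h)(x)|\le3/r$ for every unit vector $q$. Also, $|\nabla h|^2$ is subharmonic, so its mean over $B_s(x)$ is nondecreasing in $s$. See [GT, Chapter 2].

**(M)** (Morrey's lemma.) Suppose $v\in W^{1,2}(B_{2r})$ and $\int_{B_s(x)}|\nabla v|^2\le Cs^2$ for all $x\in B_r$ and $0<s\le r$. Then $v\in C^{0,1/2}_{\rm loc}(B_r)$. See [GT, Theorem 7.19].

**(D)** If $f\in L^1(\mathbb R^3)$, then $\lim_{r\to0}r^{-1}\int_{B_r(a)}|f|=0$ for $\mathcal H^1$-almost every $a$. See [EG, §2.4.3].

## 2. The harmonic extension stays near the sphere

**Lemma 2.** *Let $B\subset\mathbb R^3$ be a ball, let $g\in W^{1,2}(\partial B;\mathbb S^2)$, and let $h:B\to\mathbb R^3$ be its harmonic extension. Then everywhere in $B$,*

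$$
|h|\le1,\qquad (1-|h|)^4\le\frac{144}{\pi}\int_{\partial B}|\nabla_Tg|^2,
$$

*where $\nabla_T$ is the tangential gradient.*

*Proof.* The maximum principle gives $|h|\le1$. The integral is scale invariant, so we may assume $B=B_1$.

Expand $g=\sum_k g_k$ in spherical harmonics. Then $h(ty)=\sum_k t^kg_k(y)$ for $|y|=1$ and $0\le t<1$. Since $1-t^k\le k(1-t)$,

$$
\int_{\partial B}|g(y)-h(ty)|^2\,dy
\le(1-t)^2\sum_k k(k+1)\|g_k\|_{L^2}^2
=(1-t)^2\int_{\partial B}|\nabla_Tg|^2. \tag{1}
$$

Fix a point $t\xi\in B$ with $|\xi|=1$, and put $m=1-|h(t\xi)|$. By (H), $h$ is Lipschitz on $\overline{B_t}$ with constant $3/(1-t)$. So on the cap

$$
\{y\in\partial B:\ |y-\xi|\le m(1-t)/6\}
$$

we have $|h(ty)|\le1-m/2$, and therefore $|g(y)-h(ty)|\ge m/2$. The cap has area $\pi m^2(1-t)^2/36$. Thus the left side of (1) is at least $\pi m^4(1-t)^2/144$. ∎

## 3. Proof of Theorem 1

Set $\theta=2^{-12}$ and $\delta=\theta^2/24$. By Lemma 2 there is an absolute constant $\varepsilon>0$ such that

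$$
\int_{\partial B}|\nabla_Tg|^2\le8\varepsilon
\quad\Longrightarrow\quad
|h|^2\ge\frac1{1+\delta}\ \text{ in }B. \tag{2}
$$

Let $Z$ be the set of points of $\overline\Omega$ that have no relative neighbourhood on which $u$ has a $C^{0,1/2}$ representative. This set is closed. By (D), it suffices to show that $a\notin Z$ whenever $a\in\overline\Omega$ and

$$
\lim_{r\to0}\frac1r\int_{\Omega\cap B_r(a)}|\nabla u|^2=0. \tag{3}
$$

Fix such a point and translate it to the origin.

### Step 1. Flattening and reflection

Write $x=(x',x_3)$ and $\Pi=\{x_3=0\}$. For a set $A$, let $A^+=A\cap\{x_3>0\}$. Call a ball *admissible* if it is centred on $\Pi$ or disjoint from $\Pi$.

We replace $u$ by a map $v\in W^{1,2}(B_R;\mathbb S^2)$ with the following property, for some $R>0$ and $\Lambda\ge0$.

> If $B\Subset B_R$ is an admissible ball of radius $\rho$, and the harmonic extension $h$ of $v|_{\partial B}$ satisfies $\inf_B|h|>0$, then
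> $$
> \int_B|\nabla v|^2\le(1+\delta)\int_B\Big|\nabla\frac h{|h|}\Big|^2+\Lambda\rho^2. \tag{4}
> $$

If $0\in\Omega$, take $v=u$ on a ball $B_R\subset\Omega$. Then (4) is immediate from minimality.

Suppose $0\in\partial\Omega$. Apply the same rotation to the domain and the target, so that near $0$

$$
\Omega=\{y_3>\varphi(y')\},\qquad \varphi\in C^{1,1},\quad\varphi(0)=0,\quad\nabla\varphi(0)=0 .
$$

The map $\Phi(x)=(x',x_3+\varphi(x'))$ preserves volume, and $D\Phi(0)=I$. Let $Q(x)\in SO(3)$ be obtained by applying Gram–Schmidt to the columns of $D\Phi(x)$. Then $Q$ is Lipschitz, and for $x\in\Pi$ its third column is normal to $\partial\Omega$ at $\Phi(x)$.

For $w\in W^{1,2}(B_R^+;\mathbb S^2)$, define $\tilde w$ on $\Phi(B_R^+)$ by $\tilde w\circ\Phi=Qw$. Then $\tilde w$ is tangent to $\partial\Omega$ exactly when $w_3=0$ on $\Pi$. The chain rule gives

$$
(\nabla\tilde w\circ\Phi)\,D\Phi=Q\nabla w+(\nabla Q)w ,
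$$

and the last term is bounded. Put $\kappa=\sqrt{1+\delta}>1$. For $R$ small enough, Young's inequality gives a constant $C$, independent of $w$, such that

$$
|\nabla w|^2\le\kappa\,|\nabla\tilde w|^2\circ\Phi+C,
\qquad
|\nabla\tilde w|^2\circ\Phi\le\kappa\,|\nabla w|^2+C
\qquad\text{a.e. in }B_R^+. \tag{5}
$$

Define $v$ on $B_R^+$ by $\tilde v=u$. Extend it to $B_R$ by

$$
v(\sigma x)=\sigma v(x),\qquad\sigma=\operatorname{diag}(1,1,-1).
$$

Since $v_3=0$ on $\Pi$, the traces from the two sides agree. So $v\in W^{1,2}(B_R;\mathbb S^2)$.

We now check (4). By symmetry we may assume that $B$ lies above $\Pi$ or is centred on $\Pi$. In the second case, uniqueness of the harmonic extension gives $h(\sigma x)=\sigma h(x)$, so $h_3=0$ on $\Pi$.

Let $w=h/|h|$ in $B$ and $w=v$ in $B_R\setminus B$. In both cases $w\in W^{1,2}(B_R;\mathbb S^2)$ and $w_3=0$ on $\Pi$. Hence $\tilde w$, extended by $u$, belongs to $\mathcal U$. Its trace differs from that of $u$ only on $\Phi(B\cap\Pi)$, which has area at most $C\rho^2$. By (5), the minimality of $u$ and the local bound on $W$,

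$$
\int_{B^+}|\nabla v|^2
\le\kappa\int_{\Phi(B^+)}|\nabla u|^2+C\rho^3
\le\kappa\int_{\Phi(B^+)}|\nabla\tilde w|^2+C'\rho^2
\le\kappa^2\int_{B^+}|\nabla w|^2+C''\rho^2 .
$$

The constants do not depend on $B$. If $B=B^+$, this is (4). If $B$ is centred on $\Pi$, doubling it gives (4).

From now on interior and boundary points are treated together. Put

$$
e(x,r)=\frac1r\int_{B_r(x)}|\nabla v|^2 .
$$

By (3), and (5) in the boundary case, $e(0,r)\to0$ as $r\to0$. Since $Q$ and $\Phi^{-1}$ are Lipschitz, it remains to show that $v$ is $C^{0,1/2}$ near $0$.

### Step 2. Energy decay

Let $L=4\Lambda/\theta^2$. We claim that for every ball $B_r(x)\subset B_R$,

$$
e(x,r)\le\varepsilon
\quad\Longrightarrow\quad
e(x,\theta r)\le\frac\theta2\big(e(x,r)+Lr\big). \tag{6}
$$

Write $e=e(x,r)$, and consider the following family of concentric balls $B$:

- if $|x_3|\ge r/4$, the balls with centre $x$ and radius in $(r/8,r/4)$;
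- if $|x_3|<r/4$, the balls with centre $(x',0)$ and radius in $(r/2,5r/8)$.

Each of them is admissible and satisfies $B_{r/8}(x)\subset B\Subset B_r(x)$. The radii fill an interval of length $r/8$. By Fubini's theorem, one of these balls has $v|_{\partial B}\in W^{1,2}(\partial B;\mathbb S^2)$ and

$$
\int_{\partial B}|\nabla_Tv|^2\le8e\le8\varepsilon .
$$

Let $h$ be the harmonic extension of $v|_{\partial B}$. By (2),

$$
\Big|\nabla\frac h{|h|}\Big|^2\le\frac{|\nabla h|^2}{|h|^2}\le(1+\delta)|\nabla h|^2 .
$$

Since $(1+\delta)^2\le1+3\delta$, inequality (4) gives

$$
\int_B|\nabla v|^2\le(1+3\delta)\int_B|\nabla h|^2+\Lambda r^2 .
$$

On the other hand, $h$ is harmonic and $v-h\in W_0^{1,2}(B)$, so

$$
\int_B|\nabla v|^2=\int_B|\nabla h|^2+\int_B|\nabla(v-h)|^2 .
$$

Consequently

$$
\int_B|\nabla h|^2\le re,
\qquad
\int_B|\nabla(v-h)|^2\le3\delta re+\Lambda r^2 .
$$

Applying (H) to the balls $B_{\theta r}(x)\subset B_{r/8}(x)$ gives $\int_{B_{\theta r}(x)}|\nabla h|^2\le(8\theta)^3re$. Since $|\nabla v|^2\le2|\nabla h|^2+2|\nabla(v-h)|^2$, we obtain

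$$
\int_{B_{\theta r}(x)}|\nabla v|^2
\le\big(2(8\theta)^3+6\delta\big)re+2\Lambda r^2
=\frac{\theta^2r}{2}\,(e+Lr).
$$

Dividing by $\theta r$ proves (6).

### Step 3. Iteration

Fix $r<R/2$ so small that $Lr\le\varepsilon$ and $e(0,2r)\le\varepsilon/2$. For every $x\in B_r$ we have $e(x,r)\le2e(0,2r)\le\varepsilon$. By (6) and induction,

$$
e(x,\theta^kr)\le\theta^k\varepsilon\qquad(k=0,1,2,\dots).
$$

Given $0<s\le r$, choose $k$ with $\theta^{k+1}r<s\le\theta^kr$. Then

$$
\int_{B_s(x)}|\nabla v|^2\le\theta^{2k}r\varepsilon\le\frac{\varepsilon}{\theta^2r}\,s^2 .
$$

By (M), $v\in C^{0,1/2}_{\rm loc}(B_r)$. This proves Theorem 1. ∎

## 4. The other two results of Day and Zarnescu

### 4.1. The admissible class is non-empty

The next statement is [DZ, Proposition 1.2], proved there for $C^2$ domains using index theory, fractional interpolation and an extension theorem. We use an explicit formula and an averaging argument in the spirit of Hardt, Kinderlehrer and Lin [HKL].

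**Proposition 3.** *If $\Omega\subset\mathbb R^3$ is a bounded $C^{1,1}$ domain, then $\mathcal U\neq\emptyset$.*

*Proof.* Let $N$ be a Lipschitz extension of $\nu$ to $\overline\Omega$, and let $\tau=\operatorname{dist}(\cdot,\partial\Omega)$. For $p\in\mathbb S^2$ put

$$
f_p=p\times N+\tau p,\qquad u_p=f_p/|f_p| .
$$

We have $|f_p|^2=|p\times N|^2+\tau^2$. So $u_p$ is locally Lipschitz in $\Omega$, and $|\nabla u_p|\le C/|f_p|$ with $C$ independent of $p$.

On the set where $|N|\le1/2$, the function $\tau$ is bounded away from zero, so $\nabla u_p$ is uniformly bounded there. Where $|N|>1/2$,

$$
\int_{\mathbb S^2}|f_p|^{-2}\,dp
\le\tau^{-1/2}\int_{\mathbb S^2}|p\times N|^{-3/2}\,dp
\le C\tau^{-1/2}\int_0^\pi(\sin\alpha)^{-1/2}\,d\alpha .
$$

The right side is integrable over $\Omega$. By Fubini's theorem, $u_p\in W^{1,2}(\Omega;\mathbb S^2)$ for almost every $p$.

Choose such a $p$ for which the set $\{y\in\partial\Omega:\nu(y)=\pm p\}$ has zero area. This excludes only countably many $p$. Near every boundary point outside that set, $u_p$ is Lipschitz up to the boundary, with boundary value $p\times\nu/|p\times\nu|$. This vector is tangent, so $u_p\in\mathcal U$. ∎

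### 4.2. Boundary values of critical points

Now let $\Omega\subset\mathbb R^d$, $d\ge2$, be an open set of class $C^1$. On $\mathcal A=(W^{1,2}\cap W^{2,1})(\Omega;\mathbb S^{d-1})$ consider

$$
\mathbb E[n]=\frac K2\int_\Omega|\nabla n|^2+\tilde K_{13}\int_{\partial\Omega}\big((n\cdot\nabla)n\big)\cdot\nu .
$$

Let $J(z)=z/|z|$. A critical point of $\mathbb E$ in $\mathcal A$ satisfies

$$
\frac d{dt}\Big|_{t=0}\mathbb E[J(n+t\phi)]=0
\qquad\text{for all }\phi\in C_c^\infty(\mathbb R^d;\mathbb R^d).
$$

**Theorem 4** ([DZ, Theorem 1.1]). *If $\tilde K_{13}\neq0$ and $n$ is a critical point of $\mathbb E$ in $\mathcal A$, then $n\cdot\nu\in\{0,\pm1\}$ almost everywhere on $\partial\Omega$.*

The hypothesis $\tilde K_{13}\ne0$ is implicit in [DZ]. It is necessary, since otherwise every constant map is critical.

*Proof.* For small $t$, the chain rule gives $J(n+t\phi)\in\mathcal A$ and

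$$
\nabla\big(J(n+t\phi)\big)=DJ(n+t\phi)\,(\nabla n+t\nabla\phi).
$$

This identity also holds for the traces, because traces of $W^{1,1}$ functions are approximate limits at almost every boundary point.

Put $P=DJ(n)=I-n\otimes n$. Differentiating under the integral signs gives

$$
K\int_\Omega\big(\nabla n:\nabla\phi-|\nabla n|^2\,n\cdot\phi\big)
+\tilde K_{13}\int_{\partial\Omega}\big(P\nu\cdot(n\cdot\nabla)\phi+b\cdot\phi\big)=0. \tag{7}
$$

Here $b\cdot\phi$ collects the boundary terms in which $\phi$ is not differentiated. The field $b$ is independent of $\phi$ and satisfies $|b|\le C|\nabla n|\in L^1_{\rm loc}(\partial\Omega)$. By mollification, (7) therefore holds for all $\phi\in C^1_c(\mathbb R^d;\mathbb R^d)$.

Each boundary point has a neighbourhood $V$ and a function $\gamma\in C^1(V)$ with $\Omega\cap V=\{\gamma<0\}$ and $\nabla\gamma\neq0$. For $\psi\in C_c^\infty(V;\mathbb R^d)$, test (7) with

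$$
\phi_k=k^{-1}\arctan(k\gamma)\,\psi .
$$

In $\Omega$, both $\phi_k$ and $\nabla\phi_k$ are uniformly bounded and tend to zero pointwise as $k\to\infty$. So the first integral in (7) tends to zero by dominated convergence. On $\partial\Omega$ we have, for every $k$,

$$
\phi_k=0,\qquad(n\cdot\nabla)\phi_k=|\nabla\gamma|\,(n\cdot\nu)\,\psi .
$$

Hence $\int_{\partial\Omega}|\nabla\gamma|\,(n\cdot\nu)\,P\nu\cdot\psi=0$ for all $\psi$, and so $(n\cdot\nu)P\nu=0$ almost everywhere. Taking the scalar product with $\nu$ gives

$$
(n\cdot\nu)\big(1-(n\cdot\nu)^2\big)=0 . \qquad ∎
$$

The fields $\phi_k$ vanish on $\partial\Omega$ and can be taken as regular as the boundary. So on smooth domains the conclusion also holds for critical points with prescribed boundary values.
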